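\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\power}{power}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{On Deletion in Delaunay Triangulations, without Shelling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof that Devillers's ear queue algorithm
correctly deletes a vertex $p$ from a Delaunay triangulation, in
$O(k\log k)$ time for a vertex of degree $k$ in the plane.
The original argument relies on lifting, on the Bruggesser--Mani theorem
and on Seidel's convex hull algorithm. Here we only compare the powers of
$p$ with respect to two circles through a common edge.

The same proof applies in any dimension and to regular triangulations.
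\end{abstract}

\section{Introduction}

Removing a vertex is one of the basic operations on a Delaunay
triangulation. It leaves a polygonal hole, which one would like to fill by
cutting off one corner at a time. Devillers \cite{Dev99} found that a single
number tells which corner to cut: the power of the removed point with respect
to the circumcircle of the corner. This is surprising, because that number
ignores all the other vertices of the hole.

\medskip
{\bf Definitions and notation}

Let $\Sset$ be a finite set in $\mathbb{R}^d$. A simplex with vertices in
$\Sset$ is Delaunay when its circumsphere is empty, that is, encloses no
point of $\Sset$. The Delaunay simplices form a triangulation $\DT(\Sset)$
of the convex hull, provided that no empty sphere passes through $d+2$ of the
points. This is the only fact about Delaunay triangulations that the main
proof takes for granted.

We are given $\DT(\Sset)$ and a vertex $p$, and we want
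\[ \D=\DT(\Sset\setminus\{p\}). \]
As in \cite{Dev99}, both triangulations are assumed to be well defined in the
above sense, and $p$ is interior to the convex hull, so that the hole
surrounds it. (Hull vertices are treated at the end of
Section~\ref{algo}.) In the plane, $k$ is the degree of $p$. In general, $f$
counts the simplices destroyed plus the simplices created.

If the circumsphere of a simplex $\sigma$ has center $z$ and radius $r$, we
put
\[ \power(x,\sigma)=|x-z|^2-r^2,\qquad \depth(\sigma)=-\power(p,\sigma). \]
Thus $\sigma$ has positive depth when its sphere encloses $p$. The words
\emph{deeper} and \emph{shallower} denote strict inequalities, and the two
\emph{sides} of an edge are the open half-planes bounded by its line.

\medskip
{\bf Previous related work}

Planar deletion is possible in linear time, deterministically \cite{AGSS89}
or in expectation \cite{Che90}, by algorithms different from the one studied
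here.

The ear queue with the power criterion, and the theorem proved below, are due
to Devillers \cite{Dev99}. He lifts the points to a paraboloid and recognizes
the algorithm as part of a line shelling \cite{BM71}, computed by Seidel's
method \cite{Sei86}. Later algorithms remove vertices by a sweep
\cite{She00} or by kinetic flips \cite{MS12}.

Our main tool, Lemma~\ref{compare}, is the classical radical axis argument.
The use of the power of a fixed point to order adjacent Delaunay simplices
is the idea behind Edelsbrunner's acyclicity theorem \cite{Ede90}; see
\cite{DFNP91} for the planar ordering. Musin \cite[Theorem~2.1]{Mus26} states
the same comparison for the spheres spanned by adjacent facets of a convex
polytope. For such polytopes, Schatteman showed that a Delaunay shelling ends
with an ear; a topological proof is given in \cite[Section~5]{AGMT09}.

\medskip
{\bf Overview}

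We look at the shallowest triangle of $\D$ that has yet to be created.
Comparing it with its neighbors shows that it is a corner of the hole.
Comparing an arbitrary corner with the triangle of $\D$ standing on one of
its edges shows that no wrong corner can be as shallow. Our contribution is
the observation that these two comparisons are a complete proof.
Section~\ref{algo} gives the details, Section~\ref{analysis} gives the running
time, and Section~\ref{others} compares the proof with the original one.

\section{Two dimensional algorithm}\label{algo}

\subsection{Ears, and missing triangles}

The triangles of $\DT(\Sset)$ not incident to $p$ are exactly the triangles
of $\D$ of negative depth. The two triangulations cover the same convex hull,
so the triangles of $\D$ of positive depth tile the hole
$H=q_0q_1\ldots q_{k-1}$ left by $p$. Such a triangle is called
\emph{missing} until it has been created. As $H$ shrinks we shall maintain
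the following property, which holds at the start.
\begin{quote}
$(*)$\quad The polygon $H$ is the union of the missing triangles, and any
triangle of $\D$ deeper than a missing triangle is missing.
\end{quote}

A \emph{corner} is a triangle $abc$ formed by three consecutive vertices of
$H$ whose interior angle at $b$ is less than $\pi$. A corner need not be an
ear: it may stick out of $H$.

\subsection{Delaunay and power}

\begin{lemma}\label{compare}
Let $e$ be an edge of $\sigma\in\D$, and let $\tau\ne\sigma$ be a triangle
formed by $e$ and a point $x\in\Sset\setminus\{p\}$.
If $p$ and $x$ are on the same side of $e$, then $\tau$ is deeper than
$\sigma$. If they are on opposite sides, then $\tau$ is shallower.
\end{lemma}

\begin{proof}
The function $\power(\cdot,\sigma)-\power(\cdot,\tau)$ is affine. It vanishes
at the vertices of $e$, and it is positive at $x$ because $\sigma\in\D$. Its
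value at $p$ is $\depth(\tau)-\depth(\sigma)$.
\end{proof}

An edge of $\sigma$ \emph{faces} $p$ if $p$ is on the same side of it as
$\sigma$. The next lemma says that the three caps cut from a disk by an
inscribed triangle do not overlap. We give a proof that does not depend on the
dimension.

\begin{lemma}\label{two}
At least two edges of a missing triangle face $p$.
\end{lemma}

\begin{proof}
Write $p=\sum_u\lambda_u u$ in barycentric coordinates. The edge opposite to
$u$ faces $p$ when $\lambda_u>0$. If $\lambda_v$ were the only positive
coordinate, then $v=(p+\sum_{u\ne v}|\lambda_u|u)/\lambda_v$ would be a convex
combination giving positive weight to $p$. Since $p$ is strictly inside the
circumcircle, the vertex $v$ would be too.
\end{proof}

\subsection{Deletion in Delaunay}

\begin{lemma}\label{ear}
Under $(*)$, the corners of minimum depth are exactly the missing triangles of
minimum depth.
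\end{lemma}

\begin{proof}
Let $m$ be the minimum depth of a missing triangle.

\smallskip
(a) \emph{A missing triangle of depth $m$ is a corner.}
Two of its edges face $p$, by Lemma~\ref{two}. A triangle of $\D$ across such
an edge is shallower, by Lemma~\ref{compare}, and hence is not missing.
So both edges are edges of $H$.

\smallskip
(b) \emph{The point $p$ is not on the outer side of any edge $e$ of $H$.}
Otherwise, as $p$ lies in the convex hull of $\Sset\setminus\{p\}$, the edge
$e$ would bound a triangle of $\D$ on its outer side. By Lemma~\ref{compare}
this triangle would be deeper than the missing triangle on the inner side,
against $(*)$.

\smallskip
(c) \emph{A corner $\tau=abc$ is missing or has depth greater than $m$.}
As $p\ne b$, we can choose $e\in\{ab,bc\}$ whose line avoids $p$. Let
$\sigma$ be the missing triangle on $e$. Both $\tau$ and, by (b), the point $p$
are on the inner side of $e$. By Lemma~\ref{compare}, either $\tau=\sigma$ or
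$\depth(\tau)>\depth(\sigma)\ge m$.
\end{proof}

All corners have depth at least $m>0$, so their depth equals
$|\power(p,\cdot)|$. Applied to the initial hole, Lemma~\ref{ear} therefore
gives the lemma of \cite{Dev99}: \emph{if the corner $q_iq_{i+1}q_{i+2}$
minimizes $|\power(p,\cdot)|$, then $q_iq_{i+2}$ is a Delaunay edge of
$\{q_0,\ldots,q_{k-1}\}$.}\footnote{The statement in \cite{Dev99} leaves it
to the context that $H$ is the hole of $p$ and that only convex corners
compete. It would not be enough to require that the edges of $H$ be Delaunay.
In the convex pentagon $(-5,0)$, $(0,-5)$, $(5,0)$, $(4,2)$, $(-5,11)$, the
interior point $p=(0,5)$ has power $0$ with respect to $q_0q_1q_2$, but every
circle through $q_0$ and $q_2$ encloses $q_1$ or $q_3$.}

Devillers's algorithm repeats this choice.

\begin{quote}
{\bf Algorithm} \emph{Delete}$(\DT(\Sset),p)$
\begin{enumerate}
\item Remove the triangles incident to $p$, and store $H$ as a circular list.
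\item Put the corners of $H$ in a priority queue, keyed by depth.
\item While $H$ has more than three vertices: extract a corner $abc$ of
minimum depth, create the triangle $abc$, and unlink $b$ from $H$. If more
than three vertices remain, recompute the queue entries at $a$ and $c$.
\item Create the triangle $H$.
\end{enumerate}
\end{quote}

\begin{theorem}[Devillers]
Algorithm Delete transforms $\DT(\Sset)$ into $\DT(\Sset\setminus\{p\})$,
however ties are broken. It takes $O(k\log k)$ time and, for $k\ge4$, computes
at most $3k-8$ powers.
\end{theorem}

\begin{proof}
By Lemma~\ref{ear}, each iteration cuts from $H$ a missing triangle of minimum
depth, and this preserves $(*)$. When three vertices remain, the lemma shows
that $H$ is the last missing triangle. The operations are counted in
Section~\ref{complexity}.
\end{proof}

This completes the proof of correctness in the plane, where collinear points
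were allowed. For $d\ge3$, and for hull vertices, we also assume that no $d+1$
points lie on a hyperplane.

\medskip
{\bf Higher dimensions}

The hole $H$ is now stored as the set of its oriented boundary facets. A
corner is a simplex spanned by two of these facets that share a ridge (a face
of dimension $d-2$), and lying on the inner side of both. To cut a corner,
delete those of its facets that are in the set and insert the others. The
algorithm stops when the set is empty.

Lemmas \ref{compare}--\ref{ear} and their proofs hold with \emph{simplex},
\emph{facet} and \emph{sphere} in place of \emph{triangle}, \emph{edge} and
\emph{circle}. In (a), any two facets of a simplex share a ridge and span the
simplex. In (c), $e$ is either of the two facets defining $\tau$. Hence the
algorithm creates exactly the missing simplices, in order of depth. Nothing
has to be proved about the topology of $H$.

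\medskip
{\bf Regular triangulations}

Give each point $x$ a weight $w_x$ and set
$\power(x,\sigma)=|x-z|^2-\rho-w_x$, with $z$ and $\rho$ chosen to make the
power vanish at the vertices of $\sigma$. The regular triangulation consists of
the simplices for which all other points have positive power. We take $\Sset$
to be the vertex set of the given triangulation. (Hidden points, if they are
kept, must be reinserted separately, since cutting ears never adds a vertex.)

The weight cancels in a difference of powers, so Lemma~\ref{compare} is
unchanged. Only the last sentence of the proof of Lemma~\ref{two} must be
replaced. Let $\sigma$ be the missing simplex, and let $\sigma'$ be a simplex
with vertex $v$ in the triangulation of $\Sset$. The affine function
$\power(\cdot,\sigma')-\power(\cdot,\sigma)$ is positive at $p$, nonnegative
at the vertices of $\sigma$, and zero at $v$. This again rules out the convex
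combination.

\medskip
{\bf Hull vertices}

This case is not discussed in \cite{Dev99}, but it needs little change. Let
$p$ be a vertex of the convex hull, and let $\Sset\setminus\{p\}$ span
$\mathbb{R}^d$. Replace the boundary of $H$ by the \emph{front}: the facets of
$\D$ whose incident simplex on the side of $p$, if any, is missing, and whose
incident simplex on the other side, if any, is not. The Bowyer--Watson rule
\cite{Bow81,Wat81} states that inserting $p$ into $\D$ joins $p$ to exactly the
facets of the initial front, so this front can be read from $\DT(\Sset)$.

Call the side of $p$ the inner side; then (b) is vacuous. Step (a) is
unchanged. In (c), $\tau$ has a vertex on the inner side of $e$, so $\D$ has a
simplex $\sigma$ on $e$ on that side, and $\sigma$ is missing by the definition
of the front. Creating a shallowest missing simplex removes from the front its
facets that face $p$. It adds the other facets, because a neighbor across one
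of them is deeper and thus missing. So the same algorithm is correct, if we
stop it when no corner remains.

\section{Analysis}\label{analysis}

\subsection{Power computation}

With the origin at $p$, the circle through $a,b,c$ has an equation
$x^2+y^2=\alpha x+\beta y+\depth(abc)$. Cramer's rule gives
\[
\depth(abc)=
\begin{vmatrix}
x_a&y_a&x_a^2+y_a^2\\ x_b&y_b&x_b^2+y_b^2\\ x_c&y_c&x_c^2+y_c^2
\end{vmatrix}
\Bigg/
\begin{vmatrix}
x_a&y_a&1\\ x_b&y_b&1\\ x_c&y_c&1
\end{vmatrix}.
\]
When $H$ is listed counterclockwise, three consecutive vertices form a corner
exactly when the denominator is positive. In any fixed dimension, with or
without weights, a depth is likewise computed in constant time.

\subsection{Complexity}\label{complexity}

In the plane, the initialization computes at most $k$ depths. Each of the
$k-3$ iterations except the last computes at most two more, which makes at
most $3k-8$ for $k\ge4$. There are $O(k)$ queue operations, so the time is
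$O(k\log k)$.

In fixed dimension $d$, we check that a ridge $R$ lies in at most two facets of
the boundary (or of the front). Otherwise two of them, $F$ and $F'$, lie on the
same side of the hyperplane through $R$ and $p$. Turn around $R$ on that side,
away from $p$, meeting $F$ first. The angle from $F$ to $F'$ is less than
$\pi$, so between them we stay in the convex hull. By (b), the simplex just
after $F$ is not missing and the one just before $F'$ is missing. But each
facet crossed has $p$ behind it, so the depth decreases by
Lemma~\ref{compare}. This contradicts $(*)$.

Each ridge thus carries at most one corner. There are $O(f)$ ridges at the
start, and each cut affects $O(d^2)$ of them. With facets and ridges kept in
balanced search trees, the total time is $O(f\log f)$, as in \cite{Dev99}.
For an interior vertex, each destroyed simplex shares its facet opposite to
$p$ with a created one, so the bound also holds if $f$ counts only the created
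simplices.

\subsection{Degeneracies}

Arithmetic is assumed to be exact. Equal depths need no special care. Inputs
excluded by our general position assumptions are left to perturbation, as they
are in \cite{Dev99}.

\section{The alternative proof by shelling}\label{others}

On the paraboloid, the depth of a simplex is the height of its lifted
hyperplane above the lifted point $p$. Our order is therefore the shelling order
of \cite{Dev99}, as it must be, the algorithm being the same.

The difference lies in what has to be known about this order. The original
argument translates the problem into one on convex hulls, and uses
\cite{BM71} to see that the order is a shelling. It then takes from
\cite{Sei86} the two ways in which the next facet can be attached, together
with the fact that a priority queue of candidates finds that facet. Finally it
discards the case in which the facet brings a new vertex.

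Here Lemma~\ref{two} directly supplies two boundary facets of the next simplex,
which is all that the algorithm needs from a shelling. Step (c) disposes of the
false candidates. Both arguments concern a single simplex and those sharing a
facet with it, so there is also no sweep or motion whose events would have to
be classified.

\section{Conclusion}

The ear queue is correct because the shallowest missing triangle is a corner,
while every wrong corner is deeper than some missing triangle. Both facts come
from the sign of an affine function, and for this reason they carry over to
higher dimensions and to weighted points.

\end{document}
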